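\documentclass[english,conference,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A Two-Comb Proof of the Converse\\
to the Spectral Resolution Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Total-variation minimization recovers a sparse measure from $2m+1$
trigonometric moments when its spikes are far enough apart. Ferreira Da
Costa and Dai proved that it can fail at separation $1/m-\delta/m^{2}$,
for every $\delta>2$ and all large $m$. We obtain their theorem by writing
down two Dirac combs that have the same moments and different total
variations. The proof uses only the sum of the roots of unity, and it
holds for every $m\geq1$ and every $\delta\geq2$.
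\end{abstract}

\section{Introduction}

\subsection{Line spectral estimation}

Locating a few spectral lines from uniform samples of a signal is a basic
task in radar, imaging and communications. Let $\T=\mathbb{R}/\mathbb{Z}$,
and let $\mathcal{M}(\T)$ be the space of complex Radon measures on $\T$.
The unknown is a measure $\mu=\sum_{k=1}^{s}c_{k}\delta_{x_{k}}$ with
nonzero amplitudes $c_{k}$ and support
$X=\{x_{1},\dots,x_{s}\}\subset\T$. The data are its moments
\[
\widehat{\mu}(j)=\int_{\T}e^{i2\pi j\omega}\,\dd\mu(\omega),
\qquad|j|\leq m.
\]

\subsection{The spectral resolution limit}

The difficulty of the problem is measured by the minimal separation
\[
\Delta_{\T}(X)=\min_{k\neq l}\,\min_{p\in\mathbb{Z}}|x_{k}-x_{l}+p|.
\]
Moitra \cite{Moitra} showed that noisy recovery undergoes a sharp
transition at a separation of order $1/m$, whatever the estimator. Here
the data are exact, and the question is how much separation one particular
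estimator needs.

\subsection{Reconstruction via convex optimization}

That estimator is the \emph{total-variation} (TV) program
\begin{equation}
\min_{\nu\in\mathcal{M}(\T)}|\nu|(\T)\quad\text{subject to }\;
\widehat{\nu}(j)=\widehat{\mu}(j),\;\;|j|\leq m.\label{eq:TV}
\end{equation}
On a discrete measure, the objective is the sum of the moduli of the
amplitudes. For large $m$, Cand\`es and Fernandez-Granda \cite{CFG} proved
that $\mu$ is the only minimizer when $\Delta_{\T}(X)\geq2/m$, and
Fernandez-Granda \cite{FG} lowered the constant $2$ to $1.26$. The
transition between failure and success has been conjectured to lie
asymptotically at $1/m$; see \cite{FD}.

\section{Main results}

\subsection{Necessary separation for TV-regularization}

Failure of Program (\ref{eq:TV}) was established below $1/(\pi m)$ by Tang
\cite{Tang}, and below $1/(2m)$ by Duval and Peyr\'e \cite{DP}. Ferreira Da
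Costa and Dai \cite[Theorem 1]{FD} reached the conjectured constant. They
proved that, for every $\delta>2$ and every $m$ beyond a threshold
$M_{\delta}$, some measure with separation at least $1/m-\delta/m^{2}$ is
not recovered. The following statement contains their theorem, with
$M_{\delta}=1$.

\begin{thm}[Necessary separation]\label{thm:main}
For every real $\delta\geq2$ and every integer $m\geq1$, there is a measure
$\mu_{m}$ with finite support $X_{m}\subset\T$ such that
\[
\Delta_{\T}(X_{m})\geq\frac{1}{m}-\frac{\delta}{m^{2}}
\]
and $\mu_{m}$ is not a minimizer of Program (\ref{eq:TV}) with
$\mu=\mu_{m}$.
\end{thm}

The conclusion is stronger than a loss of uniqueness: another measure fits
the data at a strictly lower cost. The complete proof is in
Section~\ref{sec:main}.

The argument of \cite{FD} excludes a dual certificate. It averages
certificates into a ``stable diagonalizing family'' of polynomials, factors
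one member of that family, and estimates the growth of a product of sines.
It is written for odd $m$, and its threshold $M_{\delta}$ diverges as
$\delta\to2$. We exhibit the cheaper measure directly, so neither duality
nor asymptotic estimates are needed.

The ingredients have a history. Dirac combs are classical extremal examples
in sparse recovery \cite{DS}. Condat \cite{Condat} observed that a comb
solves Program (\ref{eq:TV}) when $\mu$ consists of two close opposite
spikes; see also \cite[Section 4.4]{Duval}. Benedetto and Li \cite{BL}
studied positive minimizers and gave explicit examples of failure and of
non-uniqueness. Closest to our mechanism is a result of Debarre, Denoyelle
and Fageot \cite{DDF}: if one nonnegative measure fits the data, then all
minimizers are nonnegative. What we add is a signed measure with separation
$1/(m+2)$ whose moments are those of a nonnegative one. We do not know of
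an earlier proof of the theorem of \cite{FD} along these lines.

\subsection{Number of spikes and second order term}

The theorem of \cite{FD} does not restrict the number of spikes, and our
$\mu_{m}$ has $m+2$ of them. The example built in \cite{FD} has only $m$.
Such a measure is the unique sparsest explanation of its moments, since a
nonzero measure with at most $2m$ atoms cannot have $2m+1$ consecutive
vanishing moments. Our second result shows that this feature can be kept
and, separately, that $\delta$ can be lowered. It is a complement and plays
no part in the proof of Theorem~\ref{thm:main}.

\begin{thm}[Two variants]\label{thm:variants}
In each of the following cases, there is a real measure $\mu$ with support
$X$ that is not a minimizer of Program (\ref{eq:TV}):
\begin{enumerate}
\item[(i)] $m\geq3$, $X$ has $m$ points, and
$\Delta_{\T}(X)=\frac{1}{m+2}$;
\item[(ii)] $m\geq1$, $X$ has $m+1$ points, and
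$\Delta_{\T}(X)=\frac{1}{m+1}-t$, for any prescribed
$t\in\left(0,\frac{1}{m+1}\right)$.
\end{enumerate}
\end{thm}

Since $\frac{1}{m+1}>\frac{1}{m}-\frac{1}{m^{2}}$, part (ii) with $t$ small
extends Theorem~\ref{thm:main} to all $\delta\geq1$. We make no claim about
$\delta<1$, or about the sufficiency half of the conjecture.

\subsection{Notations}

The unit mass at $x\in\T$ is $\delta_{x}$, while $\delta$ without a
subscript is the second order term. We write $\mathcal{R}_{d}$ for the
space of real-valued $1$-periodic trigonometric polynomials of degree at
most $d$, with the supremum norm $\|\cdot\|_{\infty}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Consider the two measures
\begin{align*}
\mu_{m} & =(m+1)\sum_{k=1}^{m+1}\delta_{k/(m+2)}\;-\;\delta_{0},\\
\nu_{m} & =(m+2)\sum_{k=1}^{m}\delta_{k/(m+1)}.
\end{align*}
The support $X_{m}$ of $\mu_{m}$ is the regular grid of $m+2$ points, so
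\[
\Delta_{\T}(X_{m})=\frac{1}{m+2}=\frac{1}{m}-\frac{2}{m(m+2)}
>\frac{1}{m}-\frac{\delta}{m^{2}}.
\]
Summing a geometric series gives
\begin{equation}
\sum_{k=1}^{N-1}e^{i2\pi jk/N}=-1,\qquad0<|j|<N.\label{eq:roots}
\end{equation}
With $N=m+2$ and $N=m+1$, this shows that the moments agree:
\begin{align*}
\widehat{\mu}_{m}(j) & =-(m+1)-1=\widehat{\nu}_{m}(j),\qquad0<|j|\leq m,\\
\widehat{\mu}_{m}(0) & =(m+1)^{2}-1=\widehat{\nu}_{m}(0).
\end{align*}
Thus $\nu_{m}$ is feasible for Program (\ref{eq:TV}). However,
\[
|\nu_{m}|(\T)=(m+1)^{2}-1<(m+1)^{2}+1=|\mu_{m}|(\T),
\]
so $\mu_{m}$ is not a minimizer.\hfill\IEEEQED

\section{Proof of Theorem \ref{thm:variants}}

\subsection{Dual certificates and quadrature}

For the variants we argue by contradiction from a certificate, as in
\cite{FD}. We need only the following standard necessary condition
\cite{DP,BL}, whose usual proof is recalled in Section~\ref{sec:aux}.

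\begin{lem}[Dual certificate]\label{lem:cert}
If $\mu=\sum_{k}c_{k}\delta_{x_{k}}$ has real nonzero amplitudes and
minimizes Program (\ref{eq:TV}), then some $Q\in\mathcal{R}_{m}$ satisfies
$\|Q\|_{\infty}\leq1$ and $Q(x_{k})=\operatorname{sign}(c_{k})$ for all
$k$.
\end{lem}

Applying (\ref{eq:roots}) to each frequency also gives the quadrature rule
\begin{equation}
\sum_{k=0}^{N-1}P\Big(\omega+\frac{k}{N}\Big)=N\int_{0}^{1}P(x)\,\dd x,
\label{eq:quad}
\end{equation}
valid for all $P\in\mathcal{R}_{N-1}$ and all $\omega\in\T$.

\subsection{Part (i): Failure with $m$ spikes}

Let $N=m+2\geq5$, and let $x_{k}=\frac{2k+1}{2N}$ for $0\leq k\leq m+1$.
Take $\mu=\sum_{k=1}^{m}c_{k}\delta_{x_{k}}$, where $c_{k}=1$ if
$x_{k}\leq\frac{1}{2}$ and $c_{k}=-1$ otherwise. Its support has $m$ points
and separation $1/N$.

Suppose that $\mu$ is a minimizer, and let $Q$ be given by
Lemma~\ref{lem:cert}. The points $x_{1},\dots,x_{m}$ are extrema of $Q$, so
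$Q'$ vanishes there. The polynomial
\[
W(\omega)=\cos(\pi/N)-\cos(2\pi\omega)
\]
vanishes at the two remaining points $x_{0}$ and $x_{m+1}$. Hence
$(WQ)'=W'Q$ at all $N$ points. Since $(WQ)'$ lies in $\mathcal{R}_{N-1}$
and has integral zero, (\ref{eq:quad}) yields
\[
\sum_{k=0}^{m+1}\sin(2\pi x_{k})\,Q(x_{k})=0.
\]
For $1\leq k\leq m$, the $k$th term equals $|\sin(2\pi x_{k})|$ by the
choice of $c_{k}$. In particular, the terms $k=1$ and $k=m$ both equal
$\sin(3\pi/N)$. The terms $k=0$ and $k=m+1$ are each at least
$-\sin(\pi/N)$. Therefore $\sin(3\pi/N)\leq\sin(\pi/N)$, which is false for
$N\geq5$.\hfill\IEEEQED

\subsection{Part (ii): Failure just below $1/(m+1)$}

Let $N=m+1$ and $\mu=\sum_{k=1}^{m}\delta_{k/N}-\delta_{t}$. Its support
has $m+1$ points and separation $1/N-t$.

Suppose that $\mu$ is a minimizer, and put $P=1-Q$ with $Q$ given by
Lemma~\ref{lem:cert}. Then $0\leq P\leq2$, $P(t)=2$, and $P(k/N)=0$ for
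$1\leq k\leq m$. Comparing (\ref{eq:quad}) at $\omega=t$ and at $\omega=0$
gives
\[
2+\sum_{k=1}^{m}P\Big(t+\frac{k}{N}\Big)=P(0)\leq2.
\]
So $P$ also vanishes at the $m$ points $t+k/N$, $1\leq k\leq m$. It now has
$2m$ distinct zeros, each at least double because $P\geq0$. A nonzero
element of $\mathcal{R}_{m}$ has at most $2m$ zeros counted with
multiplicity. Thus $P=0$, contradicting $P(t)=2$.\hfill\IEEEQED

\section{Proof of the auxiliary lemma}\label{sec:aux}

Let $\lambda$ be the norm of the linear form $P\mapsto\int P\,\dd\mu$ on
$\mathcal{R}_{m}$. This space is finite-dimensional, so
$\lambda=\int Q\,\dd\mu$ for some $Q\in\mathcal{R}_{m}$ with
$\|Q\|_{\infty}\leq1$. By the Hahn--Banach and Riesz representation
theorems, the form is integration against a real measure $\sigma$ with
$|\sigma|(\T)=\lambda$. This measure has the same moments as $\mu$ for
$|j|\leq m$, so the minimality of $\mu$ gives
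\[
\sum_{k}|c_{k}|\leq\lambda=\sum_{k}c_{k}Q(x_{k}).
\]
As $|Q(x_{k})|\leq1$, this forces $Q(x_{k})=\operatorname{sign}(c_{k})$ for
every $k$, which proves Lemma~\ref{lem:cert}.\hfill\IEEEQED

\end{document}
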